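\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{\sc Example}
\newtheorem{question}[thm]{\sc Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{Signature of tree-like knots, positive braids and positive links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Liechti showed that the signature of a tree-like positive Hopf plumbing is at least two thirds of the first Betti number. For knots, we raise this constant to $25/36$ and show that it cannot be raised beyond $55/79$. We also obtain the constant $3/11$ for all positive braid links and the constant $1/5$ for all positive links. The best constants previously known for these two classes were $1/4$ and $1/24$.
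\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tree-like positive Hopf plumbings}
A finite plane tree $\Gamma$ determines a fiber surface: take a positive Hopf band for each vertex, and plumb two bands whenever their vertices are adjacent. We call the boundary link a \textit{tree-like positive Hopf plumbing}, and a \textit{tree-like knot} if it is connected. Throughout, $b_1$ is the minimal first Betti number of a possibly disconnected Seifert surface, and the signature $\sigma$ is normalised to be positive on positive links.

\begin{theorem}[Liechti \cite{Li}]
Every tree-like positive Hopf plumbing satisfies $\sigma\ge\frac23 b_1$.
\end{theorem}

Liechti gives examples with equality, but their number of components grows with $b_1$. For slalom knots, which form a special class of tree-like knots, he states the bound $\sigma\ge\frac34b_1$. Our first result shows that neither constant is the right one for tree-like knots in general, and locates the right one to within $0.002$.

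\begin{thm}\label{trees}
A tree-like positive Hopf plumbing with $r$ components satisfies
$$\sigma\ \ge\ \frac{25}{36}\,b_1-\frac{11}{36}\,(r-1).$$
In particular, $\sigma\ge\frac{25}{36}b_1$ for all tree-like knots. On the other hand, there are tree-like knots of arbitrarily high genus with $\sigma<\frac{55}{79}b_1+1$.
\end{thm}

This improves Liechti's inequality whenever $b_1>11(r-1)$. For knots, it says that at most $11/72$ of the adjacency eigenvalues of a tree with a perfect matching exceed $2$. The eigenvalue bound of Chang and Shiu for such trees \cite{CS} gives only that the proportion is less than $1/6$.

\subsection{Positive braids and positive links}
Positive braid links are also plumbings of positive Hopf bands, but in general not along trees. Feller found the first linear signature bound for them \cite{Fe1} and later reached the constant $\frac18$ \cite{Fe2}. The best bound so far is $\sigma\ge\frac14(b_1+2)$, due to Greene and Liechti \cite{GrL}. Feller conjectured that $\sigma>\frac12b_1$, but a recent preprint of Stanggassinger \cite{St} gives counterexamples found by computer.

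\begin{thm}\label{braids}
Every positive braid link other than an unlink satisfies
$$\sigma\ \ge\ \frac{3}{11}\,(b_1+2).$$
\end{thm}

Both classes above consist of \textit{positive links}, that is, links having a diagram with only positive crossings. For these, Baader, Dehornoy and Liechti proved $\sigma\ge\frac1{24}b_1$ \cite{BDL}.

\begin{thm}\label{links}
Every positive link satisfies $\sigma\ge\frac15\,b_1$.
\end{thm}

Like \cite{BDL,Fe2,GrL}, we use the formula of Gordon and Litherland \cite{GoL}. From \cite{BDL} we take the idea of colouring a planar graph of faces. From \cite{GrL} we take the sorting of faces by their index modulo four, an estimate for tridiagonal matrices, and the idea of normalising a word by braid relations. The gain in Theorem~\ref{braids} comes from a different normalisation, which removes almost all triangles from the relevant graph. Gr\"otzsch's three-colour theorem then applies, and it gives the most where the tridiagonal estimate is weak.

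\subsection{Four-genus and the Coxeter transformation}
Half the signature of a knot is a lower bound for its topological four-genus \cite{KT}. This gives the following.

\begin{cor}
The ratio of topological four-genus to genus is at least $25/36$ for tree-like knots, greater than $3/11$ for nontrivial positive braid knots, and at least $1/5$ for nontrivial positive knots.
\end{cor}

A nonzero Alexander polynomial has at least $|\sigma|$ zeroes on the unit circle \cite[Theorem A]{Li}. For a tree-like plumbing, the zeroes are the negatives of the eigenvalues of the Coxeter transformation of the tree, see \cite[Section 1]{Li}.

\begin{cor}
The unit circle contains at least $25/36$ of the eigenvalues of the Coxeter transformation of a tree with a perfect matching, and more than $3/11$ of the zeroes of the Alexander polynomial of a nontrivial non-split positive braid link.
\end{cor}

We do not determine the optimal constant in any of the three theorems. The last section records the remaining gaps.

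\section{Signature of tree-like knots}

The symmetrised Seifert form of the plumbing along $\Gamma$ has the matrix $S=2I+A$, where $A$ is the adjacency matrix of $\Gamma$. The intersection form is given by a skew-symmetric signing of $A$. Its radical has dimension $r-1$, and its rank is twice the size of a maximum matching of $\Gamma$. Hence a maximum matching misses exactly $r-1$ vertices. For $r=1$, the determinant of $S$ is odd, so $b_1-\sigma$ is twice the number of negative eigenvalues of $S$.

We diagonalise $S$ from the leaves inwards, as in \cite{JT}, and keep track of the pivots with two auxiliary functions. We write $[x>2]$ for the number that is $1$ if $x>2$ and $0$ otherwise.

\begin{lem}\label{potential}
There are nondecreasing functions $\Phi,\Omega\colon\R\to\R$, with $\Phi(x)=0$ for $x\le0$, such that
\begin{enumerate}
\item[(a)] $\Phi(x+y)\le\Phi(x)+\Phi(y)$ for all $x,y$,
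\item[(b)] $\Omega(z+x)\le\Omega(z)+\Phi(x)$ for all $x,z$,
\item[(c)] $\Omega\big(\frac1{2-y}\big)+36\,[y>2]\le\Phi(y)$ for $y\ne2$,
\item[(d)] $\Phi\big(\frac1{2-z}\big)+36\,[z>2]\le\Omega(z)+11$ for $z\ne2$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{trees}]
Suppose first that $\Gamma$ has a perfect matching, and choose a root. Take $\epsilon>0$ so small that all principal submatrices of $S+\epsilon I$ are invertible and $S+\epsilon I$ has the same signature as $S$. Eliminating every vertex after its children, we obtain at the vertex $v$ the pivot $2-x_v$, where
$$x_v=-\epsilon+\sum_{u\text{ child of }v}w_u,\qquad w_v=\frac1{2-x_v}.$$
Consider the subtree formed by $v$ and its descendants. Let $e_v$ be the number of its matching edges and $n_v$ the number of its negative pivots, and put $C_v=11e_v-36n_v$. Call $v$ \textit{upper} if it is matched with a child and \textit{lower} if it is matched with its parent. We show by induction that
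$$C_v\ge\Phi(w_v)\ \text{ for upper }v,\qquad C_v\ge\Omega(w_v)\ \text{ for lower }v.$$

If $v$ is lower, all its children $u$ are upper. By (a) and (c),
$$C_v=\sum_uC_u-36[x_v>2]\ge\Phi(x_v)-36[x_v>2]\ge\Omega(w_v).$$
If $v$ is upper, exactly one of its children is lower. By (b) and (d),
$$C_v=\sum_uC_u+11-36[x_v>2]\ge\Omega(x_v)+11-36[x_v>2]\ge\Phi(w_v).$$
The root is upper and $\Phi\ge0$. Thus $S$ has at most $\frac{11}{72}b_1$ negative eigenvalues, that is, $b_1-\sigma\le\frac{11}{36}b_1$.

For an arbitrary tree, attach a new leaf to each of the $r-1$ vertices missed by a maximum matching. The resulting tree has a perfect matching. Adding a vertex changes $\sigma$ by at most one, so it cannot decrease $b_1-\sigma$. Hence the original tree satisfies $b_1-\sigma\le\frac{11}{36}(b_1+r-1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{potential}]
The function
$$\varphi(x)=\min_{j=0,1,2,\dots}\Big(11j+18\max\big\{x-\tfrac{2j}3,0\big\}\Big)$$
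is nondecreasing and subadditive. It equals $\min\{18x,11\}$ on $[0,\frac23]$ and satisfies $\varphi(x+\frac23)=\varphi(x)+11$ for $x\ge0$. On $[0,\frac32]$, it rises from $0$ to $25$ with slope $18$, except that it is constant on $[\frac{11}{18},\frac23]$ and on $[\frac{23}{18},\frac43]$. It follows that
\begin{equation}\label{stairs}
\varphi(x)-\varphi(x-s)\ge18s-2,\qquad \varphi(\tfrac32-s)\le25-8s
\end{equation}
for $0\le s\le x\le\frac32$. Define
\begin{align*}
\Phi(x)&=\begin{cases}\varphi(x)&\text{if }x\le\frac32,\\ 11+\varphi(\frac32-\frac1x)&\text{if }x\ge\frac32,\end{cases}\\
\Omega(z)&=\begin{cases}\min\{\frac{18}{2-z}-11,\,0\}&\text{if }z\le\frac12,\\ \min\{\Phi(z-\frac12),\,25\}&\text{if }z\ge\frac12.\end{cases}
\end{align*}
Both functions are continuous and nondecreasing. For positive $x$, the inequality $x-\frac23\le\frac32-\frac1x$ holds exactly on $[\frac23,\frac32]$. Therefore
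\begin{equation}\label{minimum}
\Phi(x)=\min\big\{\varphi(x),\,11+\varphi(\tfrac32-\tfrac1x)\big\}\quad\text{for }x\ge\tfrac23.
\end{equation}
Explicitly, $\Phi(x)$ equals $37-\frac{18}x$ on $[\frac32,\frac92]$, equals $33$ on $[\frac92,6]$, and equals $36-\frac{18}x$ on $[6,\infty)$. Each of the restrictions $\Phi|_{[3/2,\infty)}$ and $\Omega|_{(-\infty,1/2]}$ has slope at most $8$ and total increase $11$. So over an interval of length $x$, each of them increases by at most
\begin{equation}\label{slow}
\min\{8x,11\}\le\Phi(x).
\end{equation}

\textit{Proof of} (a). By monotonicity, we may assume $0<x\le y$. If $y\ge\frac32$, use \eqref{slow}. Otherwise $\Phi(x)+\Phi(y)\ge\varphi(x+y)\ge\Phi(x+y)$, by \eqref{minimum}.

\textit{Proof of} (b). We may assume $x>0$. If $z\ge\frac12$, the claim follows from~(a), and if $z+x\le\frac12$, it follows from \eqref{slow}. So let $z<\frac12<z+x$.

\textit{Case 1: $x\le\frac32$.} Put $s=\frac12-z$. Since $\Omega$ vanishes on $[\frac4{11},\frac12]$, the first inequality in \eqref{stairs} gives
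\begin{align*}
-\Omega(z)&\le8\max\{s-\tfrac3{22},0\}\le\max\{18s-2,0\}\\
&\le\varphi(x)-\varphi(x-s)=\Phi(x)-\Omega(z+x).
\end{align*}

\textit{Case 2: $x>\frac32$.} Put $z_0=2-x$. Then
$$25-\Omega(z_0)=\max\{36-\tfrac{18}x,\,25\}\le\Phi(x).$$
As $\Omega\le25$, this settles all $z\ge z_0$. If $z=z_0-s$ with $s>0$, then $s<\frac32$. We have $\Omega(z)\ge\Omega(z_0)-8s$, and $\Omega(z+x)=\varphi(\frac32-s)\le25-8s$ by \eqref{stairs}. Again $\Omega(z+x)-\Omega(z)\le25-\Omega(z_0)$.

\textit{Proof of} (c). For $y\le0$, the left side is at most $0$. For $0<y\le\frac32$, use $0<\frac1{2-y}-\frac12\le y$. For $\frac32<y<2$, use $\Omega\le25\le\Phi(y)$. For $y>2$, the left side equals $\lambda=34-\frac9{2y-3}$. We have $\lambda\le33$ for $y\le6$, and
$$37-\frac{18}y-\lambda=\frac{6(y-3)^2}{y(2y-3)},\qquad 36-\frac{18}y-\lambda=\frac{(4y-9)(y-6)}{y(2y-3)}.$$
So $\lambda\le\Phi(y)$ on each of the three pieces of $\Phi$.

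\textit{Proof of} (d). Equality holds for $z\le\frac12$ and for $z>2$. For $\frac12<z<2$, the number $x=\frac1{2-z}$ exceeds $\frac23$, and $\Omega(z)=\varphi(\frac32-\frac1x)$. Now apply~\eqref{minimum}.
\end{proof}

The following example proves the last assertion of Theorem~\ref{trees}.

\begin{example}\label{example}
For a rooted tree with a perfect matching, eliminate as above, but with $\epsilon=0$, and call $6w_{\mathrm{root}}$ the \textit{weight} of the tree. The tree $E$ consisting of one edge has weight $4$ and no negative pivot.

Given such trees $T,T',\dots$ of total weight $\beta$, we construct a tree $F(T,T',\dots)$ with six more vertices. Take a path $v_1v_2v_3$ with root $v_3$. Join $v_1$ to a new leaf, to the root of a new copy of $E$, and to the roots of the given trees. The result has a perfect matching, and the pivots at $v_1,v_2,v_3$ are
$$\frac{5-\beta}6,\qquad\frac{4-2\beta}{5-\beta},\qquad\frac{3(\beta-1)}{2(\beta-2)}.$$
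If $1<\beta<5$ and $\beta\ne2$, exactly one of the six new pivots is negative, and the new weight is $4-\frac4{\beta-1}$.

Thus $X=F(F(E))$ has $14$ vertices, two negative pivots and weight~$\frac85$. Already $F(X)$ has $b_1=20$ and $\sigma=14<\frac34b_1$. Now put
$$T_0=X,\qquad T_{i+1}=F\big(F(F(T_i,X),X)\big).$$
On the way from copies of $X$ to $F(T_3)$, the operation $F$ is applied ten times. The corresponding values of $\beta$, rounded to two decimals, are
$$3.20,\ 3.78,\ 2.56,\quad 3.04,\ 3.64,\ 2.48,\quad 2.90,\ 3.50,\ 2.40,\quad 1.14.$$
Hence $F(T_3)$ has $7\cdot14+10\cdot6=158$ vertices and $7\cdot2+10=24$ negative pivots. Its knot has $\sigma=110=\frac{55}{79}b_1$. Joining $n$ copies of this tree to one end of a further edge gives a tree-like knot with $b_1=158n+2$ and $\sigma\le110n+2$.
\end{example}

\section{Goeritz forms of positive diagrams}\label{goeritz}

Let $D\subset S^2$ be a connected reduced positive diagram with $c\ge1$ crossings and $s$ Seifert circles. It has $c+2$ faces, and its link has $b_1=c-s+1$ by \cite{Cr}. The Seifert circles cut the sphere into $s+1$ \textit{regions}, and we regard a region as a set of faces. We give each region an integer \textit{index}, which increases by one when a Seifert circle is crossed from its left to its right.

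Turn a crossing so that both strands point upwards, and denote the four faces around it by $N,E,S,W$. Then $N$ and $S$ are distinct faces of one region, of index $i$ say, while $W$ and $E$ have indices $i-1$ and $i+1$. We join $N$ to $S$ by a \textit{vertical edge} and $E$ to $W$ by a \textit{horizontal edge}. The faces of even index then form a connected planar graph, and so do those of odd index. These are the two Tait graphs of $D$.

The components of the graph of vertical edges are the regions. Every face meets an even number of vertical edges, since these correspond to the corners at which the orientation of its boundary reverses. A face without vertical edges is a whole region, and we call it a \textit{disc}. Let $k(F)$ be the number of horizontal edges at the face $F$. As $D$ is reduced, every disc has $k\ge2$.

On real functions $y$ on the set of faces, define the quadratic form
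$$G(y)=\sum_{\text{crossings}}\big((y_N-y_S)^2-(y_E-y_W)^2\big).$$
It splits as $G_0\oplus G_1$ according to the parity of the index. Modulo constant functions, $G_0$ and $G_1$ are the two Goeritz forms of $D$. The radical of each has dimension $1+\eta$, where $\eta$ is the nullity of the link. The formula of Gordon and Litherland \cite{GoL}, in the form of \cite[Theorem 3]{BDL}, reads
\begin{equation}\label{GL}
\sigma=\sign(G_j)+h_j\qquad(j=0,1),
\end{equation}
where $h_j$ is the number of horizontal edges between faces of parity $j$.

For a quadratic form $M$, let $p(M)$ be the largest dimension of a subspace on which $M\ge0$. For a set $Z$ of faces, let $\R^Z$ be the space of functions supported in $Z$, and put $p(Z)=p(G|_{\R^Z})$. If $\eta=0$ and there are $v_j$ faces of parity $j$, then \eqref{GL} becomes
\begin{equation}\label{GLp}
\sigma=2p(G_j)-v_j-1+h_j,\qquad\text{and hence}\qquad\sigma=p(G)-2.
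\end{equation}
The next lemma allows us to assume $\eta=0$ when we bound $\sigma$ from below by an increasing function of $b_1$.

\begin{lem}\label{nullity}
If $\eta>0$, then for a suitable crossing, replacing it by two consecutive positive crossings of the same two upward strands preserves $\sigma$, raises $b_1$ by one and lowers $\eta$ by one.
\end{lem}

\begin{proof}
Take a nonconstant $y$ in the radical of $G_0$ and an edge $FF'$ such that $\ell=y_F-y_{F'}$ does not vanish on it. For $t>0$, the form $G_0-t\ell^2$ has one null direction fewer and one negative direction more than $G_0$. Double the crossing belonging to this edge. If the edge is horizontal, then $G_0$ becomes $G_0-\ell^2$ and $h_0$ increases by one. If it is vertical, then it is subdivided, so $G_0$ becomes equivalent to $\langle2\rangle\oplus(G_0-\frac12\ell^2)$ and $h_0$ is unchanged. In both cases, \eqref{GL} shows that $\sigma$ is unchanged. The number of Seifert circles stays the same.
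\end{proof}

This operation keeps a diagram connected, reduced and positive, and it turns a closed braid into a closed braid.

\section{Signature of positive braids}

Both $\sigma$ and $b_1$ are additive under split union. By Lemma~\ref{nullity}, it therefore suffices to prove Theorem~\ref{braids} for a nontrivial non-split link $L$ with $\eta=0$.

Among all positive words in $\sigma_1,\dots,\sigma_m$ with closure $L$, we choose one for which $m$ is minimal and, subject to this, \textit{the number of letters of even index is minimal}. We call such a word \textit{minimal} and read it cyclically. Whenever $m$ is minimal, each generator occurs at least twice. Indeed, a generator occurring once exhibits $L$ as a connected sum, which is a closed positive braid on fewer strands. So the diagram is reduced, and $b_1=c-m$.

There are two discs, of indices $0$ and $m+1$. For $1\le i\le m$, the faces of index $i$ lie between consecutive letters $\sigma_i$ and form a cycle of vertical edges, the \textit{column} $i$. A letter $\sigma_j$ gives a horizontal edge between faces of indices $j-1$ and $j+1$.

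Let $m_e$ and $m_o$ be the numbers of even and odd columns. Let $V$ be the set of faces in the even columns, and $f_k$ the number of $F\in V$ with $k(F)=k$. The diagonal coefficient of $G$ at such a face is $2-k$. Finally, let $m_3$ be the number of even columns that consist of exactly three faces, all with $k\le2$.

\begin{lem}\label{colouring}
We have $f_1=0$ and $3p(V)\ge f_0+f_2-m_o-m_3$.
\end{lem}

\begin{lem}\label{columns}
We have $8p(V)\ge6f_0+2f_2+\sum_{k\ge3}(7-2k)f_k-2(m_e-m_3)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{braids}]
Let $c_e$ and $c_o$ be the numbers of even and odd letters, and let $d\in\{1,2\}$ be the number of discs of even index. Then $|V|=c_e$ and $\sum_kkf_k\le2c_o-2d$. Adding the two lemmas, we get
\begin{align*}
11p(V)&\ge\sum_k(7-2k)f_k-2m_e-m_o\\
&\ge7c_e-4c_o+4d-2m_e-m_o.
\end{align*}
The constant function lies in the radical of $G_0$ but not in $\R^V$, so $p(G_0)\ge p(V)+1$. Since $v_0=c_e+d$ and $h_0=c_o$, formula \eqref{GLp} gives $\sigma\ge2p(V)+1-c_e-d+c_o$. With $m_o=m_e+d-1$, we conclude that
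$$11\sigma\ge3c-4m_e-2m_o+11-3d=3b_1+10-2d\ge3b_1+6.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{colouring}]
A face $T$ in column $j$ with $k(T)=1$ corresponds, after commuting distant letters, to a subword $\sigma_j\sigma_{j\pm1}\sigma_j$. We \textit{flip} $T$ by replacing this subword with $\sigma_{j\pm1}\sigma_j\sigma_{j\pm1}$. This replaces $T$ by a new face with $k=1$ in column $j\pm1$. It lowers $k$ by one at the faces across the three sides of $T$, raises $k$ by one at the faces across its three corners, and affects no other face. Flipping a face of an even column lowers the number of even letters. Hence $f_1=0$ for every minimal word. We also claim the following.

\smallskip
$(*)$ \textit{No face $T$ with $k(T)=1$ in an odd column shares its sides with three distinct faces of $V$ that all have $k=2$.}
\smallskip

Suppose otherwise. Two of the three faces, $F'$ and $F''$, lie in one column, and the third face $F$ lies in another. Flip $T$. This adds an even letter and creates a face $T'$. Now $F$ and $F'$ have $k=1$, and the horizontal edge at $F$ leads to $T'$. Flip $F$. This removes an even letter, so the word is minimal again. The faces across the corners of $F$ are $T'$ and faces in the column of $F$. So $F'$ still has $k=1$, a contradiction.

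Let $\Lambda$ be the simple planar graph on the faces in $V$ with $k\in\{0,2\}$, in which two faces are adjacent if an edge joins them. There are two kinds of $3$-cycles in $\Lambda$. Those of the first kind are the $m_3$ columns with three faces. One of the second kind consists of an \textit{apex} $F$ and a \textit{base} of two vertically adjacent faces $F',F''$ in a neighbouring even column $i$. All three have $k=2$. The edges $FF'$ and $FF''$ come from letters $x$ and $x'$ of the odd column $j$ in between, and we say that the cycle \textit{belongs to} $j$.

Name the faces so that $x$ precedes $x'$ along $F$. As $k(F)=2$, there is a single face $T$ of column $j$ between $x$ and $x'$ along $F$, and $k(T)$ is the number of letters $\sigma_i$ between $x$ and $x'$. By $(*)$, this number is not one. Since $F'$ and $F''$ are vertically adjacent, the complementary arc of the cyclic word, from $x'$ to $x$, must contain exactly one letter $\sigma_i$. Consequently, \textit{every horizontal edge coming from a letter $\sigma_j$ ends in the base}.

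We deduce that all $3$-cycles belonging to $j$ have a common vertex. Fix one of them as above. Those with base in column $i$ have the base $\{F',F''\}$, and the others have apex $F'$ or $F''$. So we are done unless both $F'$ and $F''$ occur as apices. In that case, the two corresponding cycles have the same base $\{F,\widetilde F\}$. There are then exactly four letters $\sigma_j$, and in cyclic order they give the edges
$$FF',\quad FF'',\quad \widetilde FF'',\quad \widetilde FF'.$$
Between the last two lies exactly one letter $\sigma_i$ and no letter from the column of $\widetilde F$. The face of column $j$ between them contradicts $(*)$.

Thus we can make $\Lambda$ triangle-free by deleting at most $m_o+m_3$ vertices. By Gr\"otzsch's theorem \cite{Gr}, every triangle-free planar graph is $3$-colourable. On a largest colour class, $G$ is diagonal with entries $0$ and $2$. This proves the lemma.
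\end{proof}

\begin{proof}[Proof of Lemma~\ref{columns}]
We start with a variant of the tridiagonal estimate of \cite{GrL}. Let $M$ be a symmetric tridiagonal matrix whose entries next to the diagonal are $\pm1$. Suppose that its diagonal consists of $a$ entries $0$ and $b$ entries $-1$. Then
\begin{equation}\label{path}
p(M)\ge\tfrac a2+\tfrac b4-\tfrac14.
\end{equation}
This is clear in dimension at most one, and we use induction. In each of the following cases, we gain one dimension and discard diagonal entries that contribute at most $1$ to the right side.

\textit{Case 1: two consecutive diagonal entries vanish.} The two basis vectors span a hyperbolic plane. Its orthogonal complement has a matrix of the same type, with the remaining diagonal entries.

\textit{Case 2: the first diagonal entry is $0$.} The first basis vector $e_1$ is isotropic and orthogonal to $e_3,e_4,\dots$. Discard the first two entries.

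\textit{Case 3: neither of these cases applies.} One of the vectors $e_1\pm e_2$ has nonnegative square, and it is orthogonal to $e_4,e_5,\dots$. Discard the first three entries, or both if there are only two. At most one of them vanishes.

This proves \eqref{path}. Now put $\psi(F)=\frac12$ if $k(F)\le2$, and $\psi(F)=\frac14(7-2k(F))$ otherwise. We claim that every even column $C$ satisfies
\begin{equation}\label{column}
p(C)\ge\sum_{F\in C}\psi(F)-\tfrac12.
\end{equation}
Lowering a diagonal coefficient cannot increase $p$, so we may replace the coefficients $2$ by $0$. If $C$ contains $h\ge1$ faces with $k\ge4$, remove them. At most $h$ paths remain, and each removed face has $\psi\le-\frac14$, so \eqref{path} gives the claim. If the largest value of $k$ in $C$ is $3$, remove one face with $k=3$ and apply \eqref{path}. If $k\le2$ throughout, take $\lfloor|C|/2\rfloor$ pairwise nonadjacent faces.

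For the $m_3$ special columns, the term $-\frac12$ in \eqref{column} can be omitted. Indeed, the Laplacian of a $3$-cycle has the double eigenvalue $3$, so $p(C)\ge2$.

Consider all columns of index $0$ modulo $4$, together with the faces having $k=0$ in the columns of index $2$ modulo $4$. The former columns are orthogonal to each other and to the latter faces, on whose span $G$ is a sum of squares. Apply \eqref{column}, repeat with the two residues exchanged, and add. We obtain
$$2p(V)\ge\sum_{F\in V}\psi(F)+f_0-\tfrac12(m_e-m_3).$$
Multiplying by four gives the lemma.
\end{proof}

\section{Signature of positive links}

In a general positive diagram, the regions need not be cycles. The following lemma replaces the tridiagonal estimate. Graphs may have loops and multiple edges, and a loop contributes two to the degree.

\begin{lem}\label{euler}
Let $H$ be a connected graph with $n$ vertices, all of even degree. Fix a base vertex and a sign for each edge. On the functions vanishing at the base vertex, the form
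$$M(y)=\sum_{\text{edges }uv}(y_u\pm y_v)^2-2\sum_vy_v^2$$
satisfies $p(M)\ge\frac12(n-1)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{links}]
Let $D$ be a diagram as in Section~\ref{goeritz}, with $\eta=0$. For $k=0,1,2$, let $Z_k$ be the set of faces $F$ with $k(F)=k$ that are not discs, and put $Z=Z_0\cup Z_1\cup Z_2$. Let $B$ consist of the faces in $Z_1$ all of whose vertical neighbours lie in $Z_0$, and let $A=Z_1\setminus B$. Let $d$ be the number of discs, $r_1$ the number of regions contained in $A$, and $r_2$ the number of remaining regions. Thus $d+r_1+r_2=s+1$. Summing $3-k(F)$ over all faces gives $3(c+2)-2c=c+6$, and each disc contributes at most one. Hence
\begin{equation}\label{count}
3|Z_0|+2|Z_1|+|Z_2|-r_1-r_2\ge c+6-(s+1)=b_1+4.
\end{equation}

We compare $G$ with the form
$$M(y)=\sum_{\text{crossings}}(y_N-y_S)^2-2\sum_Fy_F^2.$$
Let $U$ be a subset of a region $R$ that is not a disc. If $U\ne R$, identify the faces of $R\setminus U$ to a single base vertex. If $U=R$, choose any face as the base vertex. Lemma~\ref{euler} then yields
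\begin{equation}\label{region}
p(M|_{\R^U})\ge\begin{cases}\frac12|U|&\text{if }U\ne R,\\ \frac12(|U|-1)&\text{if }U=R.\end{cases}
\end{equation}

\textit{First estimate.} Since $(y_E-y_W)^2\le2y_E^2+2y_W^2$, we have $G\ge M$ on $\R^{Z_1}$. With respect to $M$, each face of $B$ has nonnegative square and is orthogonal to the rest of $Z_1$. Applying \eqref{region} to $A$, region by region, we get
\begin{equation}\label{first}
p(G)\ge|B|+\tfrac12(|A|-r_1).
\end{equation}

\textit{Second estimate.} Let $X$ be the set of faces of index $0$ or $1$ modulo $4$, and $Y$ the set of the other faces. Each region lies in $X$ or in $Y$, and every horizontal edge joins $X$ to $Y$. In the graph of vertical edges between faces outside $Z_0$, choose a maximal spanning forest and colour it properly with two colours. Then every face of $A$ has a vertical neighbour that lies outside $Z_0$ and has the other colour. Let $A_1$ and $A_2$ be the two colour classes of $A$.

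Fix $j\in\{1,2\}$ and put $Y'=(Z_0\cup A_j)\cap Y$. Each face $F\in A_j\cap Y$ has a vertical edge leaving $Y'$. On $\R^{Y'}$, this edge contributes $y_F^2$ to $G$, which cancels the contribution $-y_F^2$ of the horizontal edge at $F$. So $G\ge0$ on $\R^{Y'}$.

Let $X'$ be obtained from $Z\cap X$ by removing the horizontal neighbours of $Y'$, of which there are at most $|A_j\cap Y|$. Then $\R^{X'}$ is $G$-orthogonal to $\R^{Y'}$, and the parts of $X'$ in different regions are $G$-orthogonal to each other. Moreover, $G\ge M$ on $\R^{X'}$, so \eqref{region} applies to each part. In a region contained in $A$, we use instead the larger colour class of that part, on which $G\ge0$ by the argument given for $Y'$. Therefore $p(X')\ge\frac12(|X'|-r_2^X)$, where $r_2^X$ counts those of the $r_2$ regions that lie in $X$. Altogether,
$$p(G)\ge|Y'|+p(X')\ge|Z_0\cap Y|+\tfrac12|A_j\cap Y|+\tfrac12\big(|Z\cap X|-r_2^X\big).$$
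We add these inequalities for $j=1,2$ and the two with $X$ and $Y$ exchanged. This gives
\begin{equation}\label{second}
4p(G)\ge3|Z_0|+\tfrac32|A|+|B|+|Z_2|-r_2.
\end{equation}

The sum of \eqref{first} and \eqref{second}, together with \eqref{count}, shows that $5p(G)\ge b_1+4$. By \eqref{GLp}, we get $5\sigma\ge b_1-6$. By Lemma~\ref{nullity}, this holds for every link with a connected positive diagram. Apply it to a connected sum of $n$ copies of such a link, divide by $n$ and let $n$ tend to infinity. This gives $5\sigma\ge b_1$. Disconnected diagrams are covered by additivity under split union.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{euler}]
We use induction on $n$, the case $n=1$ being trivial. Deleting loops does not increase $M$ and preserves the hypotheses, so we assume there are none.

\textit{Case 1: every vertex other than the base vertex has degree at least four.} Split the vertices into two classes with as many edges between them as possible. A vertex $v$ then has at most $\frac12\deg v$ edges within its own class. If $v$ is not the base vertex, this is at most its diagonal coefficient $\deg v-2$. So $M$ is diagonally dominant, hence positive semidefinite, on each class with the base vertex removed. One of these two sets has at least $\frac12(n-1)$ elements.

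\textit{Case 2: some vertex $v$ other than the base vertex has degree two.} Let its edges end in $u$ and $u'$. The basis vector $e_v$ is isotropic. It is orthogonal to the subspace $U$ defined by $y_v=0$ and one equation of the form $y_u\pm y_{u'}=0$. Hence $p(M)\ge1+p(M|_U)$.

Suppose that $u$, $u'$ and the base vertex are all distinct. On $U$, the two edges at $v$ contribute $2y_u^2$, and the vertices $u,u'$ contribute $-4y_u^2$. So $M|_U$ is the form of the graph obtained by contracting both edges at $v$, with suitable signs. If they are not all distinct, restrict further to $y_u=y_{u'}=0$. This gives the form of the graph obtained by identifying $v$, $u$ and $u'$ with the base vertex. In either case, the new graph is connected, has even degrees, and has $n-1$ or $n-2$ vertices. The induction hypothesis finishes the proof.
\end{proof}

\section{The optimal constants}

For tree-like knots, Theorem~\ref{trees} places the infimum of $\sigma/b_1$ between $\frac{25}{36}=0.6944\dots$ and $\frac{55}{79}=0.6962\dots$. We have no reason to think that the tree in Example~\ref{example} is the best possible one.

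\begin{question}
Is the infimum of $\sigma/b_1$ over nontrivial tree-like knots attained? Is it rational?
\end{question}

For the other two classes, the gap is much wider. The computations in \cite{St} include a positive braid knot with $b_1=68$ and $\sigma=32$. Granting these, the infimum lies in $[\frac3{11},\frac8{17}]$ for positive braid links and in $[\frac15,\frac8{17}]$ for positive links. Our two estimates for braids lose in different places. Lemma~\ref{columns} credits a face having $k=2$ with only $\frac14$ of a dimension. Lemma~\ref{colouring} credits it with $\frac13$, but ignores the faces with $k=3$. We have not found an argument that combines the advantages of both.

\begin{question}
Does every positive braid link, or even every positive link, satisfy $\sigma\ge\frac13b_1$?
\end{question}

\end{document}
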